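\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of the Torelli Principle for Klein hypersurfaces]
{A short proof of the Punctual Torelli Principle for Klein hypersurfaces
of Wagstaff type}
\author{Claude}
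\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14C34, 14J50, 14J70, 20C15.\\
\mbox{\hspace{11pt}}{\it Key words}: Klein hypersurfaces, Hodge isometries,
exceptional characters.}

\begin{abstract}
Gonz\'alez-Aguilera, Liendo, Montero and Villaflor Loyola proved that a Klein
hypersurface of Wagstaff type, of dimension $n\geq 3$ and degree $d$, has the
same automorphisms as its polarized Hodge structure, up to sign, if $d=3$ or
$d\mid n+3$. We give a short proof. We find a copy of the space of linear forms
inside the cohomology and show, by one character sum, that the Hodge isometries
act on it preserving the Klein equation. Neither group has to be computed, and
Brauer's theorem on linear groups is not used. The nonvanishing of Dirichlet
$L$-functions at $1$ then removes the restriction on $(n,d)$, as those authors
conjectured.
\end{abstract}

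\maketitle

\section*{Introduction}

Let $X\subseteq\PP^{n+1}$ be a smooth complex hypersurface of dimension
$n\geq3$ and degree $d\geq 3$. It is said to be \emph{of Wagstaff type} if it
has an automorphism of prime order $p>(d-1)^n$. Such hypersurfaces were
classified by Gonz\'alez-Aguilera and Liendo \cite[Theorem~3.7]{GL13}. They are
the Klein hypersurfaces
\[
X=\{K:=x_0^{d-1}x_1+x_1^{d-1}x_2+\cdots+x_{n+1}^{d-1}x_0=0\}
\]
for which both $n+2$ and $p=\frac{(d-1)^{n+2}+1}{d}$ are prime, and we work
with this description throughout.

Write $H=\operatorname{H}^n(X,\Z)_{\mathrm{prim}}$, and let $\Aut(H)$ be the
group of automorphisms of this polarized Hodge structure. The Punctual Torelli
Principle predicts that each element of $\Aut(H)$ comes, up to sign, from a
unique automorphism of $X$. Gonz\'alez-Aguilera, Liendo, Montero and Villaflor
Loyola studied this question in \cite{GLMV24}. They call $H$ \emph{extremal} if
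it has an automorphism $\sigma$ whose order is prime and equal to
$\rank H-\dim\Fix\sigma+1$. The purpose of this note is to give a simpler proof
of their main result \cite[Proposition~5.4 and Theorem~5.8]{GLMV24}.

\begin{introthm}[see \S\ref{sec3}]\label{thmA}
Let $X$ be a Klein hypersurface of Wagstaff type with $n\geq3$ and $d\geq3$.
Then $H$ is extremal. The natural map
\[
\Aut(X)\longrightarrow\Aut(H)/\{\pm1\}
\]
is an isomorphism if \textup{(a)} $d\mid n+3$, or \textup{(b)} $d=3$ and
$n\geq5$.
\end{introthm}

The proof in \cite{GLMV24}, which is the only one we know of, treats the two
groups separately. The group $\Aut(X)$ is computed by refining the differential
method of Oguiso and Yu \cite{OY19}, with a further analysis for cubics. The
group $\Aut(H)$ is constrained following Bennama and Bertin \cite{BB97}, through
a theorem of Brauer \cite{Bra42} on linear groups of degree $\frac{p-1}{2}$ that
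rests on modular representation theory. Case (b) also needs a combinatorial
appendix in three cases. The cubic threefold lies outside this argument and is
covered by its own Torelli theorem \cite{CG72,Bea82}.

We use none of these ingredients. We split $\Aut(H)=G\times\{\pm1\}$ and find a
$G$-stable subspace of $H_\C$ of dimension $n+2$, which we identify with the
space of linear forms. A character sum produces a $G$-invariant polynomial
$1$-form, and this forces $G$ to fix $K$. Thus $G$ embeds in $\Aut(X)$, and the
theorem follows by comparing orders. The combinatorial appendix is replaced by
one power sum in $\F_p$, and the cubic threefold needs no separate treatment.
Beyond basic algebra and Hodge theory, the proof uses only the classical
theorems of Matsumura--Monsky and Griffiths, on which \cite{GLMV24} also relies.

Hypotheses (a) and (b) enter only in Lemma~\ref{multipliers}. For arbitrary
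$(n,d)$ that lemma is \cite[Conjecture~5.9]{GLMV24}. We deduce it from
Dirichlet's nonvanishing theorem, and so obtain the following extension.

\begin{introthm}[see \S\ref{sec3} and the Appendix]\label{thmB}
The map of Theorem~\ref{thmA} is an isomorphism for every Klein hypersurface of
Wagstaff type with $n\geq3$ and $d\geq3$.
\end{introthm}

Several of our tools have earlier sources. The comparison of eigenvalues with
Hodge types, and the determination of the centralizer and normalizer of the
automorphism of order $p$, come from \cite{BB97,GLMV24}. The spectral
decomposition of \S\ref{sec1} was recently obtained for all Klein hypersurfaces,
also by digit expansions, by Pastrana and Villaflor \cite{PV26}, who use it to
study Hodge cycles. The stable subspace of \S\ref{sec2} is the analogue of the
decomposition attached to a non-primitive CM type \cite[\S8]{ST61}. The
character sum is the basic computation in the Brauer--Suzuki theory of
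exceptional characters \cite[Chapter~7]{Isa76}; compare its use for linear groups
of small degree in \cite{FT61}. Everything we need from these sources is proved
below.

In \S\ref{sec1} we read off the Hodge structure from the Jacobian ring and show
that the natural map is injective. In \S\ref{sec2} we construct the action of
$G$ on linear forms. In \S\ref{sec3} we show that this action fixes $K$ and
conclude. The Appendix is needed only for Theorem~\ref{thmB}.

\section{The Jacobian ring}\label{sec1}

In this section we fix notation and collect what we need from the Jacobian ring
of $K$. Put $N=n+2$ and $b=d-1$, and index the variables by $\Z/N\Z$. Then
$N\geq5$ is prime, $b\geq2$, and
\[
dp=b^N+1,\qquad p=\sum_{i=0}^{N-1}(-b)^i\equiv N\pmod d,\qquad p>d.
\]
Hence $T:=\langle-b\rangle$ is the subgroup of order $N$ of $\F_p^\times$. In
particular $N<p$ and $-1\notin T$.

Let $V$ be the space of linear forms in the $x_i$, and let
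$\zeta=e^{2\pi\sqrt{-1}/p}$. Define $\sigma,\nu\in\GL(V)$ by
\[
\sigma(x_i)=\zeta^{(-b)^i}x_i,\qquad \nu(x_i)=x_{i+1}.
\]
Both have determinant $1$ and fix $K$, and $\sigma\nu=\nu\sigma^{-b}$. We put
$P=\langle\sigma\rangle$ and $B=P\rtimes\langle\nu\rangle$, so that $|B|=pN$.
In any representation of $B$, a vector $v$ has \emph{weight} $a\in\F_p$ if
$\sigma v=\zeta^av$. Note that $\nu$ multiplies weights by $-b$.

Let $J$ be the ideal generated by the partial derivatives of $K$, and let
$R=\C[x_0,\ldots,x_{N-1}]/J$. We recall two classical facts about the smooth
hypersurface $X$.

\begin{theorem}\label{classical}\
\begin{enumerate}
\item[$(i)$] \textup{(Matsumura--Monsky \cite{MM64})} The group $\Aut(X)$ is
finite, and it is the stabilizer of the line $\C K$ in $\PGL(V)$.
\item[$(ii)$] \textup{(Griffiths \cite{Gri69})} Taking residues gives
isomorphisms $R_{d(q+1)-N}\simeq H^{n-q,q}$ for $0\leq q\leq n$. Under them, an
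element $g\in\GL(V)$ with $gK=\lambda K$ acts on $H^{n-q,q}$ as
$\det(g)\lambda^{-q-1}$ times its action on $R_{d(q+1)-N}$.
\end{enumerate}
\end{theorem}

Since $R_j=0$ for $j>N(d-2)$, part $(ii)$ gives an isomorphism of $B$-modules
\begin{equation}\label{griffiths}
H_\C\simeq\bigoplus_{j\equiv-N\ (\mathrm{mod}\ d)}R_j,
\end{equation}
in which the summands are the Hodge components.

\begin{lemma}\label{weights}
Let $k\in\Z/d\Z$ and $a\in\F_p$. The weight $a$ occurs exactly once in
$\bigoplus_{j\equiv k}R_j$, unless $(k,a)=(-N,0)$, in which case it does not
occur.
\end{lemma}

\begin{proof}
The derivative $\partial K/\partial x_{i+1}=x_i^b+bx_{i+1}^{b-1}x_{i+2}$ has the
same degree and weight as $x_i^b$. The derivatives form a regular sequence, and
so do the $x_i^b$. Hence, in each degree, $R$ has the same weights with
multiplicity as the monomials $x^\beta$ with $0\leq\beta_i<b$.

The integer $w(\beta)=\sum_{i=0}^{N-1}\beta_i(-b)^i$ is congruent to the degree
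of $x^\beta$ modulo $d$, and to its weight modulo $p$. These $b^N=dp-1$ integers
are distinct, by uniqueness of expansions in base $-b$. The smallest and the
largest are
\[
-(b-1)(b+b^3+\cdots+b^{N-2})=1-p,\qquad (b-1)(1+b^2+\cdots+b^{N-1})=bp-1.
\]
So they represent each class of $\Z/dp\Z\simeq\Z/d\Z\times\F_p$ once, except the
class of $-p$, which is $(-N,0)$.
\end{proof}

By \eqref{griffiths} and the lemma,
\begin{equation}\label{lines}
H_\C=\bigoplus_{a\in\F_p^\times}L_a,
\end{equation}
where $L_a$ is a line of weight $a$. Thus $\rank H=p-1$ and $\Fix\sigma=0$, so
\emph{$H$ is extremal}. Each $L_a$ lies in a single summand $R_j$ of
\eqref{griffiths}, and we write $\delta(a)=j$. Let $r\in\{0,\ldots,b\}$ be the
residue of $-N$ modulo $d$, so that $R_r$ is the first summand. We have
$r\geq1$, because $R_0$ has weight $0$.

\begin{lemma}\label{multipliers}
If $m\in\F_p^\times$ satisfies $\delta(ma)=\delta(a)$ for all
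$a\in\F_p^\times$, then $m\in T$.
\end{lemma}

\begin{proof}[Proof in cases \textup{(a)} and \textup{(b)}]
The set $S$ of weights of $R_r$ satisfies $mS=S$. If $d\mid n+3$, then $r=1$ and
$S=T$, so $m\in T$. Otherwise $d=3$, $r=2$ and $N\geq7$. By the proof of
Lemma~\ref{weights}, the elements of $S$ are then the sums $s+t$ over the
two-element subsets $\{s,t\}\subseteq T$, without repetition. In $\F_p$ we have
$2^N=-1$ and $\sum_{t\in T}t^k=0$ for $0<k<N$, so the binomial theorem gives
\[
2\sum_{a\in S}a^N=\sum_{s,t\in T}(s+t)^N-\sum_{t\in T}(2t)^N=N(2N+1).
\]
This is nonzero, since $p=(2^N+1)/3>2N+1$. Replacing $S$ by $mS$ multiplies the
sum by $m^N$. Hence $m^N=1$, that is, $m\in T$.
\end{proof}

The remaining cases of Lemma~\ref{multipliers} are proved in the Appendix. We
make no further use of (a) or (b).

\begin{lemma}\label{injective}
The natural map $\Aut(X)\to\Aut(H)/\{\pm1\}$ is injective.
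\end{lemma}

\begin{proof}
Let $g\in\GL(V)$ represent an element of the kernel. By
Theorem~\ref{classical}, $g$ is diagonalizable and acts on $R_r$ as a scalar.
Suppose that $g$ has eigenvectors $y,y'\in V$ with different eigenvalues. For
each $z$ in an eigenbasis of $V$, one of $yz^{r-1}$ and $y'z^{r-1}$ must then
lie in $J$. As $J$ is generated in degree $b$, this forces $r=b$. Taking three
different $z$, we find two independent elements of $J_b$ with a common linear
factor, say $y$. Complete them to a basis of $J_b$ by $N-2$ further forms. These
have a common zero on $\{y=0\}\simeq\PP^{N-2}$, which is a singular point of
$X$. This contradiction shows that $g$ is scalar.
\end{proof}

\section{Hodge isometries and linear forms}\label{sec2}

In this section we extend the action of $B$ on $V$ to the Hodge isometries. The
group $\Aut(H)$ is finite, since it preserves a lattice and the positive
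definite Hodge metric. Recall also that the roots of unity in $\Q(\zeta)$ are
the numbers $\pm\zeta^k$.

\begin{proposition}\label{linear}
There is a decomposition $\Aut(H)=G\times\{\pm1\}$ with $B\subseteq G$, and a
representation of $G$ on $V$ extending that of $B$, such that:
\begin{enumerate}
\item[$(i)$] its character $\chi$ takes values in $\Q(\zeta)$;
\item[$(ii)$] the stabilizer in $G$ of the line $\C x_0$ is $P$.
\end{enumerate}
In particular, $G\to\PGL(V)$ is injective, and every element of $G$ that
permutes the lines $\C x_i$ belongs to $B$.
\end{proposition}

\begin{proof}
For $a\in\F_p^\times$ let $\gamma_a$ be the automorphism $\zeta\mapsto\zeta^a$
of $\Q(\zeta)$. It acts on $H\otimes\Q(\zeta)$ through the second factor, and
commutes with $\Aut(H)$. Choose a generator $e_1$ of $L_1$ in
$H\otimes\Q(\zeta)$. Then $e_a:=\gamma_a(e_1)$ generates $L_a$. Given
$g\in\Aut(H)$, write $ge_1=\sum_mc_me_m$ with $c_m\in\Q(\zeta)$. Applying
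$\gamma_a$ we get
\begin{equation}\label{galois}
ge_a=\sum_{m\in\F_p^\times}\gamma_a(c_m)\,e_{ma}.
\end{equation}
Since $g$ preserves the Hodge components, $c_m\neq0$ implies
$\delta(ma)=\delta(a)$ for all $a$, so $m\in T$ by Lemma~\ref{multipliers}.
Therefore $\bigoplus_{t\in T}L_t$ is stable under $\Aut(H)$, which acts on it by
matrices over $\Q(\zeta)$. We identify $V$ with this subspace by the
$B$-equivariant isomorphism $x_i\mapsto\nu^ie_1$.

The homomorphism $g\mapsto\det(g|_V)^p$ takes values in $\{\pm1\}$. It is
trivial on $B$, and it sends $-1$ to $-1$ because $Np$ is odd. Taking its kernel
as $G$ gives the decomposition and $(i)$. If $g\in G$ stabilizes $\C x_0$, then
$ge_1=\pm\zeta^ke_1$ for some $k$, since $g$ has finite order. By
\eqref{galois}, $g=\pm\sigma^k$, and the sign is $+$ because $g\in G$. This
proves $(ii)$. The last assertions follow, as no nontrivial element of $P$ is
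scalar on $V$, and $\langle\nu\rangle$ is transitive on the lines $\C x_i$.
\end{proof}

The next lemma produces invariants of $G$ from the weights of $\sigma$ alone.

\begin{lemma}\label{characters}
Let $W$ be a finite-dimensional complex representation of $G$, and let $\mu_a$
be the multiplicity of the weight $a$ in $W$. Then
\[
\dim(W\otimes V)^G-\dim(W\otimes V^*)^G=\mu_{-1}-\mu_1.
\]
\end{lemma}

\begin{proof}
The normalizer of $P$ in $G$ permutes the eigenlines $\C x_i$ of $P$, so it
equals $B$. Hence $P$ is its own centralizer and has $|G|/pN$ conjugates, any
two of which meet trivially. Moreover $P$ is a Sylow subgroup, because
$p^2\nmid|B|$ and a proper subgroup of a $p$-group is never its own normalizer.

An element of order divisible by $p$ centralizes a subgroup of order $p$, and so
lies in a conjugate of $P$. If $g$ has order $k$ prime to $p$, then $\chi(g)$
lies in both the $k$-th and the $p$-th cyclotomic fields, so it is rational.
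Thus $\chi-\overline\chi$ vanishes outside the nontrivial elements of the
conjugates of $P$. If $\psi$ is the character of $W$, the difference in the
statement equals
\[
\frac1{|G|}\sum_{g\in G}\psi(g)(\chi-\overline\chi)(g)
=\frac1{pN}\sum_{g\in P}\psi(g)(\chi-\overline\chi)(g)
=\frac1N\sum_{t\in T}(\mu_{-t}-\mu_t).
\]
Finally $\mu_{at}=\mu_a$ for $t\in T$, because $\nu$ multiplies weights by $-b$.
\end{proof}

\section{The Torelli Principle}\label{sec3}

In this section we show that $G$ acts on $X$, and we deduce both theorems.

\begin{proposition}\label{invariant}
The action of $G$ on $V$ fixes the Klein form $K\in S^d(V)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{characters} to $W=S^b(V)$, which as a $P$-module is
$J_b\oplus R_b$. The weights of $J_b$ are the elements of $-T$, each occurring
once, and $R_b$ has no repeated weight by Lemma~\ref{weights}. Hence
$\mu_1\leq1$ and $\mu_{-1}\leq2$. The forms $\partial K/\partial x_0$ and
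$x_{-1}^b$ are independent and have weight $-1$. So they are a basis of that
weight space, and $\mu_{-1}-\mu_1\geq1$.

It follows that $G$ fixes a nonzero element of $W\otimes V$, which we view as a
polynomial $1$-form $\omega=\sum_if_i\,\dd x_i$. Invariance under $\sigma$ and
$\nu$ shows that $f_0$ has weight $-1$ and that $f_i=\nu^if_0$. Therefore
\[
\omega=c\,\dd K+c'\sum_ix_i^b\,\dd x_{i+1},\qquad(c,c')\neq(0,0).
\]
If $c'=0$, then $G$ fixes $\dd K$, and hence $K$.

If $c'\neq0$, then $G$ fixes
$\eta=\frac{1}{bc'}\,\dd\omega=\sum_ix_i^{b-1}\,\dd x_i\wedge\dd x_{i+1}$, and so
it fixes
\[
\eta\wedge\eta=2\sum_{\{i,j\}}(x_ix_j)^{b-1}\,
\dd x_i\wedge\dd x_{i+1}\wedge\dd x_j\wedge\dd x_{j+1}.
\]
The sum runs over the pairs with $j-i\neq0,\pm1$ in $\Z/N\Z$. Since $N\geq5$,
different pairs give different sets $\{i,i+1,j,j+1\}$. So $\eta\wedge\eta$
vanishes exactly where $x_ix_j=0$ for all these pairs. In $\PP^{N-1}$ these
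equations define the polygon formed by the $N$ lines joining consecutive
coordinate points. The group $G$ preserves this polygon, so it permutes its
singular points, which are the coordinate points. By
Proposition~\ref{linear} we get $G=B$, and $B$ fixes $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Extremality was deduced from \eqref{lines}. By Propositions~\ref{linear}
and~\ref{invariant}, $G$ embeds in $\Aut(X)$. Together with
Lemma~\ref{injective} this gives
\[
|G|\leq|\Aut(X)|\leq|\Aut(H)/\{\pm1\}|=|G|.
\]
Hence the injection $\Aut(X)\to\Aut(H)/\{\pm1\}$ is an isomorphism whenever
Lemma~\ref{multipliers} holds. This proves Theorem~\ref{thmA}, and
Theorem~\ref{thmB} follows from the Appendix.
\end{proof}

\section*{Appendix: Proof of Lemma~\ref{multipliers} in every degree}

We use Dirichlet's theorem $L(1,\theta)\neq0$ in the following form
\cite[Corollary~4.4 and Theorem~4.9]{Was97}: if $\theta$ is a character of
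$\F_p^\times$ with $\theta(-1)=-1$, then
\begin{equation}\label{dirichlet}
\sum_{a=1}^{p-1}a\,\theta(a)\neq0.
\end{equation}
The method is the one used for CM types of Fermat Jacobians by Koblitz and
Rohrlich \cite{KR78}. Odd Dirichlet characters are applied to Hodge cycles on
Klein hypersurfaces of even dimension in \cite{PV26}.

Write $\{\cdot\}$ for the fractional part, and put
$f(a)=\sum_{t\in T}\{at/p\}$ for $a\in\F_p^\times$. We first express $\delta$ in
terms of $f$ (compare \cite[\S2]{PV26}). Fix $a$ and let
$u_i=\{a(-b)^{-i}/p\}$, the inverse being taken modulo $p$. Then
$u_i+bu_{i+1}$ is an integer strictly between $0$ and $d$, so
$\beta_i:=u_i+bu_{i+1}-1$ satisfies $0\leq\beta_i<b$. The monomial $x^\beta$ has
degree $d\,f(a)-N$. In the notation of Lemma~\ref{weights}, a telescoping sum
gives
\[
w(\beta)=(1+b^N)u_0-p=d\cdot(pu_0)-p.
\]
This is congruent to $-N$ modulo $d$ and to $da$ modulo $p$. Hence
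\[
\delta(da)=d\,f(a)-N.
\]

Now let $m$ be as in Lemma~\ref{multipliers}, so that $f(ma)=f(a)$ for all $a$.
Let $\theta$ be an odd character of $\F_p^\times$ that is trivial on $T$. By
\eqref{dirichlet},
\[
\sum_{a\in\F_p^\times}\theta(a)f(a)=\frac Np\sum_{a=1}^{p-1}a\,\theta(a)\neq0.
\]
The substitution $a\mapsto ma$ on the left shows that $\theta(m)=1$. Such
characters exist because $-1\notin T$, and so every even character trivial on
$T$ is a quotient of two of them. Thus every character of $\F_p^\times/T$ is
trivial at $m$, and $m\in T$. \qed

\end{document}
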